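# Beamforming and Compression Design for Cooperative Cellular Networks via a Reciprocal Newton Iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study transmit power minimization in a downlink cooperative cellular network under signal-to-interference-plus-noise ratio (SINR) and fronthaul rate constraints. Fan, Liu, Liu, and Chang solved this problem through a tight semidefinite relaxation (SDR) and two linearly convergent fixed point iterations, which slow down near the boundary of feasibility. We first show that the problem is exactly a second-order cone program (SOCP). We then apply Newton's method to the reciprocals of the dual variables. The resulting algorithm needs no feasible starting point, step size, or assumption on the channels. On every feasible instance, its relative errors satisfy $r_{i+1}\le a r_i^2$ from the first iteration, where $a=r_0<1$, and this bound is attained. On every infeasible instance, its dual objective value grows at least like $2^i$. When all channel coefficients are nonzero, an accelerated version reaches accuracy $\epsilon$, or certifies infeasibility, in $O(1)+\log_2\ln(3/\delta)+\log_2\ln(3/\epsilon)$ iterations. Here $\delta$ is the relative distance to the boundary, and the constant does not grow when the SINR targets are raised. The dual fixed point iteration needs at least on the order of $\delta^{-1}\ln(1/\epsilon)$ iterations on the same feasible instances.

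## I. Introduction

Uplink-downlink duality reduces many beamforming problems to a fixed point equation $\boldsymbol\beta=I(\boldsymbol\beta)$ for the powers in a virtual uplink. The usual solver iterates $I$. Each step is cheap, and no feasible point has to be known in advance. However, the number of steps grows quickly as the SINR targets approach the boundary of the achievable region.

In a cooperative cellular network, a central processor (CP) also compresses the beamformed signals and sends them to relay-like base stations over rate-limited fronthaul links. Fan, Liu, Liu, and Chang [1] extended the fixed point approach to the resulting joint design problem. They proved linear convergence and observed that the rate deteriorates near the boundary, which they call the singular boundary. This paper asks whether that slowdown can be removed while retaining global convergence from an explicit starting point.

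### A. Prior Works

For conventional networks, Wiesel, Eldar, and Shamai [2] gave an SOCP formulation and a fixed point algorithm, which falls within the framework of Yates [3]. Schubert and Boche [4] alternated between optimizing filters and optimizing powers. Boche and Schubert [5] identified an iteration of this type as Newton's method in the original variables and proved superlinear convergence from a feasible initialization.

For general positive concave mappings, Piotrowski and Cavalcante [6] proved geometric convergence of the fixed point iteration. They bounded its factor from below by the spectral radius of the asymptotic mapping. That radius also decides feasibility [7].

For cooperative networks, Park et al. [8] introduced multivariate compression, and Liu et al. [9] established uplink-downlink duality. The closest work is [1]. Under strict feasibility, it proves that the SDR is tight and that its fixed point iteration (FPI) algorithm converges linearly. The algorithm is derived for a positive definite optimal compression covariance, which is shown to occur almost surely for random channels. Later work on per-antenna power constraints [10], [11] keeps the FPI as its inner solver.

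Monotone Newton iterations have also been analyzed for positive polynomial systems [12], with local quadratic convergence in the nonsingular case and system-dependent constants. We are not aware of an earlier global quadratic bound with a universal constant for the problem of [1], or for its conventional counterpart.

### B. Our Contributions

- *Exact SOCP Formulation.* A triangular factorization turns the compression noise into additional data streams. The cone reformulation of [2], which [1] found inapplicable in the original variables, then applies without any regularity assumption (Theorem 1).

- *Global Quadratic Convergence with a Sharp Bound.* We replace the two fixed point iterations by one Newton iteration in the variables $1/\beta_k$. Its error after $i$ steps is at most $a^{2^{i+1}-1}$, where $a<1$ is the initial error. Equality holds for a single link. Once the error is below $1/2$, one linear system yields a feasible design with quadratically small excess power (Theorem 2).

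- *Doubly Logarithmic Cost near the Boundary.* For channels without zero coefficients, a second Newton iteration on the noiseless network reduces the dependence on $\delta$ to $\log\log(1/\delta)$. It also produces an exact infeasibility certificate beyond the boundary (Theorem 3).

The analysis rests on two bounds for the dual mapping of [1], one by an arithmetic mean and one by a harmonic mean. The first is the familiar concavity of interference functions. The pair is analogous to the Dirichlet and Thomson principles for electrical networks [13].

### C. Organization

Section II states the problem, and Section III gives the SOCP. Section IV presents the algorithms and their guarantees, and Section V gives an example. The longer proofs are in the appendices.

Inequalities, products, quotients, powers, and maxima of vectors are componentwise. For a matrix, $\mathbf A\ge\mathbf 0$ is entrywise, and $\succeq$ is the semidefinite order. We write $\dagger$ for the conjugate transpose, $\mathbf e_m$ for the $m$-th unit vector, $\mathbf 1$ for the all-one vector, and $\mathbf I$ for the identity matrix. All iteration counts refer to exact arithmetic.

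## II. System Model and Problem Formulation

### A. System Model

We use the model of [1], with $M$ single-antenna relays and $K$ single-antenna users. The relays transmit $\sum_k\mathbf v_kx_k+\mathbf n$. Here the $x_k$ are independent unit-variance Gaussian symbols, $\mathbf v_k\in\mathbb C^M$ are the beamformers, and $\mathbf n\sim\mathcal{CN}(\mathbf 0,\mathbf Q)$ is independent compression noise. User $k$ has channel $\mathbf h_k\neq\mathbf 0$, with entries $h_{k,m}$, and noise variance $\sigma_k^2>0$.

The CP compresses in the order $M,M-1,\ldots,1$. Let

$$
s_m(\mathbf Q)=\min\{\mathbf y^\dagger\mathbf Q\mathbf y:\ y_1=\cdots=y_{m-1}=0,\ y_m=1\}\tag{1}
$$

be the generalized Schur complement associated with relay $m$. The fronthaul rate of this relay is $\log_2\big[(\sum_k|v_{k,m}|^2+Q_{mm})/s_m(\mathbf Q)\big]$. When $s_m(\mathbf Q)=0$, the rate is zero if the relay is silent and infinite otherwise.

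### B. Problem Formulation

Let $\gamma_k>0$ be the SINR targets, let $C_m\in(0,\infty)$ be the fronthaul capacities, and put $\eta_m=2^{C_m}$. The design problem is

$$
\begin{aligned}
\min_{\{\mathbf v_k\},\,\mathbf Q\succeq\mathbf 0}\quad&\sum_k\|\mathbf v_k\|^2+\operatorname{tr}\mathbf Q\\
\text{s.t.}\quad&|\mathbf h_k^\dagger\mathbf v_k|^2\ge\gamma_k\Big(\sum_{j\ne k}|\mathbf h_k^\dagger\mathbf v_j|^2+\mathbf h_k^\dagger\mathbf Q\mathbf h_k+\sigma_k^2\Big),\quad\forall k,\\
&\sum_k|v_{k,m}|^2+Q_{mm}\le\eta_ms_m(\mathbf Q),\quad\forall m.
\end{aligned}\tag{P}
$$

We write $P^*$ for its optimal value and $\boldsymbol\sigma=[\sigma_1^2,\ldots,\sigma_K^2]^{\mathsf T}$.

## III. SOCP Form of (P) and Its Exactness

We introduce $K+M$ *streams*. Stream $k\le K$ is user $k$, with $\mathcal U_k=\mathbb C^M$. Stream $K+m$ represents relay $m$ and has

$$
\mathbf h_{K+m}=\mathbf e_m,\quad \gamma_{K+m}=\frac1{\eta_m-1},\quad\sigma_{K+m}=0,\quad\mathcal U_{K+m}=\operatorname{span}\{\mathbf e_1,\ldots,\mathbf e_m\}.\tag{2}
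$$

Consider the constraints

$$
\mathbf w_n\in\mathcal U_n,\qquad|\mathbf h_n^\dagger\mathbf w_n|^2\ge\gamma_n\Big(\sum_{l\ne n}|\mathbf h_n^\dagger\mathbf w_l|^2+\sigma_n^2\Big),\qquad 1\le n\le K+M.\tag{3}
$$

**Theorem 1.** *The map $\mathbf v_k=\mathbf w_k$, $\mathbf Q=\sum_m\mathbf w_{K+m}\mathbf w_{K+m}^\dagger$ sends the set defined by (3) onto the feasible set of (P) and preserves the power of every relay. Consequently, (P) is equivalent to the SOCP*

$$
\min_{\{\mathbf w_n\in\mathcal U_n\}}\sum_n\|\mathbf w_n\|^2\quad\text{s.t.}\quad\operatorname{Re}(\mathbf h_n^\dagger\mathbf w_n)\ge\sqrt{\gamma_n\Big(\sum_{l\ne n}|\mathbf h_n^\dagger\mathbf w_l|^2+\sigma_n^2\Big)},\quad\forall n.
$$

*Proof:* Under the stated map, relay $m$ has power $\sum_k|v_{k,m}|^2+Q_{mm}=\sum_n|w_{n,m}|^2$. The first $K$ constraints in (3) are the SINR constraints. Constraint $K+m$ reads

$$
\sum_k|v_{k,m}|^2+Q_{mm}\le\eta_m|w_{K+m,m}|^2 .
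$$

Every $\mathbf y$ admissible in (1) has $\mathbf y^\dagger\mathbf w_{K+m}=w_{K+m,m}$. Hence $s_m(\mathbf Q)\ge|w_{K+m,m}|^2$, and (3) implies feasibility in (P).

Conversely, apply Cholesky elimination to $\mathbf Q\succeq\mathbf 0$ starting from the last index, and take a zero column whenever the pivot is zero. This gives $\mathbf Q=\sum_m\mathbf w_{K+m}\mathbf w_{K+m}^\dagger$ with $\mathbf w_{K+m}\in\mathcal U_{K+m}$ and $|w_{K+m,m}|^2=s_m(\mathbf Q)$. Thus every feasible point of (P) arises from (3).

Finally, as in [2], each $\mathbf w_n$ can be rotated so that $\mathbf h_n^\dagger\mathbf w_n\ge0$. $\square$

Since the power of each relay is preserved, the per-antenna constrained problem of [10], [11] is an SOCP as well.

## IV. Proposed Reciprocal Newton Algorithm

### A. The Dual Mapping

For $\mathbf x\in\mathbb R_+^{K+M}$ and $\nu\ge0$, define

$$
\phi_n(\mathbf x,\nu)=\gamma_n\min\Big\{\nu\|\mathbf u\|^2+\sum_{l\ne n}x_l|\mathbf h_l^\dagger\mathbf u|^2:\ \mathbf u\in\mathcal U_n,\ \mathbf h_n^\dagger\mathbf u=1\Big\}.\tag{4}
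$$

Write $\mathbf x=(\boldsymbol\beta,\mathbf q)$ with $\boldsymbol\beta\in\mathbb R_+^K$. The function $\phi_{K+m}$ involves only $\boldsymbol\beta$, $\nu$, and $q_1,\ldots,q_{m-1}$. The equations $q_m=\phi_{K+m}(\mathbf x,\nu)$ therefore define $\mathbf q(\boldsymbol\beta,\nu)$ recursively. For $k\le K$, set

$$
\Phi_k(\boldsymbol\beta,\nu)=\phi_k\big((\boldsymbol\beta,\mathbf q(\boldsymbol\beta,\nu)),\nu\big),\qquad I(\boldsymbol\beta)=\Phi(\boldsymbol\beta,1),\qquad F(\boldsymbol\beta)=\Phi(\boldsymbol\beta,0).\tag{5}
$$

Each $\phi_n$ is a minimum of linear forms with nonnegative coefficients. It is therefore monotone, positively homogeneous, and superadditive. The recursion preserves these properties, so $\Phi$ has them too. Moreover, $\phi_n(\mathbf x,1)\ge\gamma_n/\|\mathbf h_n\|^2>0$.

The vector $\mathbf q$ can be computed by minimizing over one coordinate of $\mathbf u$ at a time. Start from $\boldsymbol\Gamma_1=\nu\mathbf I+\sum_k\beta_k\mathbf h_k\mathbf h_k^\dagger$. As long as the pivots $c_m$ are positive,

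$$
\boldsymbol\Gamma_m=\begin{bmatrix}c_m&\mathbf d_m^\dagger\\\mathbf d_m&\mathbf B_m\end{bmatrix},\qquad q_m=\frac{c_m}{\eta_m-1},\qquad\boldsymbol\Gamma_{m+1}=\mathbf B_m-\Big(1-\frac1{\eta_m}\Big)\frac{\mathbf d_m\mathbf d_m^\dagger}{c_m}.\tag{6}
$$

For $\nu=1$, this is the recursion of [1], and $I$ is exactly the dual mapping of that paper. The mapping $F$ describes the network without thermal noise.

We call $\mathbf x>\mathbf 0$ a *subsolution* of a mapping $f$ if $\mathbf x\le f(\mathbf x)$, and a *supersolution* if $\mathbf x\ge f(\mathbf x)$.

**Lemma 1.** *If $\boldsymbol\beta$ is a subsolution of $I$, then every feasible point of (P) has power at least $\boldsymbol\sigma^{\mathsf T}\boldsymbol\beta$.*

*Proof:* Let $\mathbf x=(\boldsymbol\beta,\mathbf q(\boldsymbol\beta,1))$, so that $x_n\le\phi_n(\mathbf x,1)$ for all $n$. If $\{\mathbf w_n\}$ satisfies (3), then

$$
x_n\Big(\sum_{l\ne n}|\mathbf h_n^\dagger\mathbf w_l|^2+\sigma_n^2\Big)\le\frac{x_n}{\gamma_n}|\mathbf h_n^\dagger\mathbf w_n|^2\le\|\mathbf w_n\|^2+\sum_{l\ne n}x_l|\mathbf h_l^\dagger\mathbf w_n|^2 .
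$$

The interference terms cancel when we sum over $n$. $\square$

We next linearize $\Phi$. Let $\mathbf u_n$ attain the minimum in (4) at $\mathbf x=(\boldsymbol\beta,\mathbf q(\boldsymbol\beta,\nu))$, and put

$$
T_{nl}=\gamma_n|\mathbf h_l^\dagger\mathbf u_n|^2\ \ (l\ne n),\qquad T_{nn}=0,\qquad\tau_n=\gamma_n\|\mathbf u_n\|^2 .\tag{7}
$$

Split $\mathbf T$ and $\boldsymbol\tau$ into user (u) and relay (r) blocks. The block $\mathbf T_{\rm rr}$ is strictly lower triangular, so $\mathbf S=(\mathbf I-\mathbf T_{\rm rr})^{-1}\ge\mathbf 0$. Define

$$
\mathbf A=\mathbf T_{\rm uu}+\mathbf T_{\rm ur}\mathbf S\mathbf T_{\rm ru},\qquad\mathbf b=\boldsymbol\tau_{\rm u}+\mathbf T_{\rm ur}\mathbf S\boldsymbol\tau_{\rm r}.\tag{8}
$$

**Definition.** A mapping $f:\mathbb R_+^d\to\mathbb R_{++}^d$ is *arithmetic-harmonic* (AH) if every $\mathbf x>\mathbf 0$ has an associated matrix $\mathbf A\ge\mathbf 0$ and vector $\mathbf b$ such that

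$$
f(\mathbf x)=\mathbf A\mathbf x+\mathbf b,\qquad f(\mathbf y)\le\mathbf A\mathbf y+\mathbf b\quad\forall\,\mathbf y\ge\mathbf 0,\tag{9}
$$

$$
f(\mathbf x)^2/f(\mathbf y)\le\mathbf A(\mathbf x^2/\mathbf y)+\mathbf b\quad\forall\,\mathbf y>\mathbf 0 .\tag{10}
$$

These inequalities place $f_k(\mathbf y)/f_k(\mathbf x)$ between the harmonic and arithmetic means of $y_1/x_1,\ldots,y_d/x_d,1$, with weights proportional to $A_{k1}x_1,\ldots,A_{kd}x_d,b_k$. In particular, $\mathbf A$ is the Jacobian of $f$ at $\mathbf x$. By (9), $\mathbf b\ge f(\mathbf 0)>\mathbf 0$, and $f$ is monotone. It is also concave, and hence continuous, on $\mathbb R_{++}^d$.

**Lemma 2.** *The mapping $I$ is AH, with $(\mathbf A,\mathbf b)$ given by (8) at $\nu=1$. If all $h_{k,m}\ne0$, then $G(\mathbf y)=[F_k((1,\mathbf y))]_{k=2}^K$ is AH on $\mathbb R_+^{K-1}$. Its associated pair consists of the blocks $\mathbf A^{(2:K,2:K)}$ and $\mathbf A^{(2:K,1)}$ of (8) at $\nu=0$.*

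*Proof:* See Appendix A. $\square$

### B. Solving for the Dual Variables

Let $\mathbf x$ be a subsolution of an AH mapping $f$, with associated pair $(\mathbf A,\mathbf b)$. One Newton step for the equation $\mathbf z=1/f(1/\mathbf z)$, taken at $\mathbf z=1/\mathbf x$, is

$$
\mathcal N_f(\mathbf x)=1/\mathbf z,\qquad\text{where}\qquad f(\mathbf x)^2\,\mathbf z=\mathbf A(\mathbf x^2\mathbf z)+\mathbf b .\tag{11}
$$

Lemma 4 in Appendix B shows that this linear system has a unique solution, that the solution is positive, and that $\mathcal N_f(\mathbf x)$ is again a subsolution.

This is the reason for using reciprocals. Newton's method in the original variables descends through supersolutions, and finding a supersolution amounts to proving feasibility. The step (11) ascends through subsolutions, and $f(\mathbf 0)$ is always a subsolution.

### C. Solving for the Primal Variables

Take the quantities (7) and (8) at some $\boldsymbol\beta>\mathbf 0$, with $\nu=1$. If

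$$
(\mathbf I-\mathbf A^{\mathsf T})\boldsymbol\pi_{\rm u}=\boldsymbol\sigma\tag{12}
$$

has a positive solution, set

$$
\boldsymbol\pi_{\rm r}=\mathbf S^{\mathsf T}\mathbf T_{\rm ur}^{\mathsf T}\boldsymbol\pi_{\rm u}\ge\mathbf 0,\qquad\mathbf w_n=\sqrt{\gamma_n\pi_n}\,\mathbf u_n .\tag{13}
$$

Then $\pi_n=\sum_lT_{ln}\pi_l+\sigma_n^2$ for all $n$, which is (3) with equality. By Theorem 1, (13) gives a feasible design for (P). Its power is $\boldsymbol\tau^{\mathsf T}\boldsymbol\pi=\mathbf b^{\mathsf T}\boldsymbol\pi_{\rm u}$.

If $\mathbf A$ has spectral radius below one, then (12) has a positive solution and this power equals

$$
\boldsymbol\sigma^{\mathsf T}(\mathbf I-\mathbf A)^{-1}\mathbf b .\tag{14}
$$

No primal iteration is needed, and the resulting $\mathbf Q$ is allowed to be singular.

### D. Proposed Algorithms

**Algorithm 1 (reciprocal Newton).** Choose $\epsilon\in(0,1]$ and set $\boldsymbol\beta^{(0)}=I(\mathbf 0)$. For $i=0,1,\ldots$:

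1. Compute (7) and (8) at $\boldsymbol\beta^{(i)}$, and the lower bound $D_i=\boldsymbol\sigma^{\mathsf T}\boldsymbol\beta^{(i)}$.
2. If (12) has a positive solution, form the design (13) and its power $P_i$. Output it and stop if $P_i\le(1+\epsilon)D_i$.
3. Set $\boldsymbol\beta^{(i+1)}=\mathcal N_I(\boldsymbol\beta^{(i)})$.

If a power budget is given, the algorithm can also stop as soon as $D_i$ exceeds it.

The recursion (6) factorizes $\boldsymbol\Gamma_1+\operatorname{diag}(\mathbf q)$, and all filters $\mathbf u_n$ follow from this factorization by triangular solves. An iteration therefore costs $O((K+M)^3)$ operations. For $K=O(M)$, this is the same order as one FPI step in [1].

**Algorithm 2 (accelerated version, for all $h_{k,m}\ne0$).** Set $\boldsymbol\xi^{(0)}=(1,G(\mathbf 0))$. Run Algorithm 1, inserting the following steps at the start of iteration $i$:

- If $F_1(\boldsymbol\xi^{(i)})\ge1$, declare (P) infeasible and stop.
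- Otherwise, replace $\boldsymbol\beta^{(i)}$ by $\max\{\boldsymbol\beta^{(i)},t_i\boldsymbol\xi^{(i)}\}$, where $t_i=I_1(\mathbf 0)/(1-F_1(\boldsymbol\xi^{(i)}))$.
- Set $\boldsymbol\xi^{(i+1)}=(1,\mathcal N_G(\boldsymbol\xi^{(i)}_{2:K}))$.

For $K=1$, take $\boldsymbol\xi^{(i)}=1$. The extra steps do not change the order of the cost per iteration.

### E. Theoretical Guarantees

*1) Global quadratic convergence.* Let $P_{\min}=\min_k\sigma_k^2I_k(\mathbf 0)$.

**Theorem 2.** *For every instance of (P), the iterates of Algorithm 1 form a nondecreasing sequence of subsolutions of $I$. Problem (P) is feasible if and only if $I$ has a fixed point $\boldsymbol\beta^*$. In that case, $\boldsymbol\beta^*$ is unique, $\boldsymbol\beta^{(i)}\le\boldsymbol\beta^*$, and $P^*=\boldsymbol\sigma^{\mathsf T}\boldsymbol\beta^*$. For a feasible instance, define*

$$
r_i=\max_k\Big(1-\frac{\beta_k^{(i)}}{\beta_k^*}\Big),\qquad R=\max_k\frac{\beta_k^*}{I_k(\mathbf 0)}\le\frac{P^*}{P_{\min}},\qquad a=r_0=1-\frac1R .
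$$

*(i) For all $i\ge0$,*

$$
r_{i+1}\le a\,r_i^2,\qquad r_i\le a^{2^{i+1}-1}.\tag{15}
$$

*For each $a\in(0,1)$, some instance attains equality in both bounds for all $i$.*

*(ii) Whenever $r_i<1/2$, the design (13) is defined and feasible, and*

$$
(1-r_i)P^*\le D_i\le P^*\le P_i\le\Big(1+\frac{r_i^2}{1-2r_i}\Big)P^* .
$$

*The algorithm stops no later than iteration $\lceil\log_2R+\log_2\ln(3/\epsilon)\rceil$, with a feasible design of power at most $(1+\epsilon)P^*$.*

*(iii) If (P) is infeasible, then $D_i\ge(2^{i+1}-1)P_{\min}$ for all $i$.*

*Proof:* See Appendix B, and Section V for the equality case. $\square$

The bounds contain no dimension factor and no condition number other than the initial error. Their proof is unchanged if the relay streams are deleted, so they also hold for conventional downlink beamforming. They hold for independent compression as well, which corresponds to $\mathcal U_{K+m}=\operatorname{span}\{\mathbf e_m\}$.

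*2) Behavior near the singular boundary.* The quantity $R$ can diverge at the boundary, and the equality case shows that the term $\log_2R$ is needed for the iterates of Algorithm 1 to approach $\boldsymbol\beta^*$. Algorithm 2 avoids this term.

Assume that all $h_{k,m}\ne0$, which holds almost surely under Rayleigh fading. Appendix C shows that there is a unique $\rho>0$ such that $F(\boldsymbol\zeta)=\rho\boldsymbol\zeta$ for some $\boldsymbol\zeta>\mathbf 0$. It also shows that (P) is feasible exactly when $\rho<1$, in agreement with [7].

Since $F_k$ is proportional to $\gamma_k$, dividing all SINR targets by $\rho$ moves the instance onto the boundary. Thus

$$
\delta=1-\min\{\rho,1/\rho\}
$$

is its relative distance to the boundary. Let $g_-$ and $g_+$ be the smallest and largest of the gains $|h_{k,m}|^2$ with $k\le K$, and define

$$
\Pi=\prod_m\eta_m,\qquad\omega=1+\sum_m\frac{\eta_m}{\eta_m-1},\qquad L=\omega\,\Pi\,\frac{g_+}{g_-},\qquad\chi=L^4\max\{1,1/\gamma_1\}.
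$$

The constant $\chi$ does not increase when the SINR targets are raised.

**Theorem 3.** *Suppose that all $h_{k,m}\ne0$. Algorithm 2 satisfies all the inequalities of Theorem 2 with the same $R$ and $a=1-1/R$, and it declares infeasibility only when (P) is infeasible. Moreover:*

*(i) If $\rho<1$, it outputs a feasible design of power at most $(1+\epsilon)P^*$ no later than iteration*

$$
3\log_2\chi+\log_2\ln(3/\delta)+\log_2\ln(3/\epsilon)+4 .
$$

*(ii) If $\rho>1$, it declares infeasibility no later than iteration $\lceil\log_2\chi+\log_2\ln(3/\delta)\rceil$.*

*Proof:* See Appendix C. $\square$

For comparison, consider the dual FPI $\tilde{\boldsymbol\beta}^{(i+1)}=I(\tilde{\boldsymbol\beta}^{(i)})$ of [1], started from zero on an instance with $\rho<1$. Superadditivity gives

$$
\boldsymbol\beta^*-\tilde{\boldsymbol\beta}^{(i+1)}\ge F(\boldsymbol\beta^*-\tilde{\boldsymbol\beta}^{(i)}).
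$$

With $c=\min_k\beta_k^*/\zeta_k$, induction yields $\boldsymbol\beta^*-\tilde{\boldsymbol\beta}^{(i)}\ge c\rho^i\boldsymbol\zeta$. The relative error of the FPI is therefore at least $(1-\delta)^i$, a bound of the type proved in [6]. As $\delta\to0$, the FPI needs at least on the order of $\delta^{-1}\ln(1/\epsilon)$ iterations on every such instance.

## V. Numerical Illustration

Take $K=M=1$, $h_{1,1}=1$, and $\gamma_1=a(\eta_1-1)$ with $a\in(0,1)$. Then $I(\beta)=a\beta+b$ with $b=a\eta_1$. Hence $\beta^*=b/(1-a)$, $R=1/(1-a)$, and $\delta=1-a$.

At $\beta=(1-r)\beta^*$ we have $I(\beta)=(1-ar)\beta^*$, and (11) gives

$$
\mathcal N_I(\beta)=\frac{I(\beta)^2-a\beta^2}{b}=\frac{(1-ar)^2-a(1-r)^2}{1-a}\,\beta^*=(1-ar^2)\beta^* .
$$

This proves the equality statement in Theorem 2. From the same starting point, the FPI has error $a^{i+1}$ after $i$ steps. Thus $i$ Newton steps achieve exactly what $2^{i+1}-2$ FPI steps achieve.

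The table lists the number of steps needed to reach a relative dual error of $10^{-6}$. The entries come from these closed forms, not from simulation.

| $\delta$ | $10^{-2}$ | $10^{-4}$ | $10^{-6}$ |
|---|---|---|---|
| FPI [1] | $\approx1.4\times10^3$ | $\approx1.4\times10^5$ | $\approx1.4\times10^7$ |
| Iteration (11) | 10 | 17 | 23 |

On this example, Algorithm 2 finds $\beta^*=t_0$ in its first step.

## VI. Conclusion

The joint beamforming and compression problem is an SOCP, and its dual mapping is bounded by both an arithmetic and a harmonic mean. These bounds give a Newton iteration that converges quadratically from an explicit starting point on every feasible instance. For channels without zero coefficients, the cost of approaching the singular boundary is only doubly logarithmic.

The bound (15) is optimal for the iteration (11); we do not claim a lower bound for all algorithms. We also leave open whether the doubly logarithmic bound extends to channels with zero coefficients, for which Theorem 2 remains our guarantee.

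## Appendix A: Proof of Lemma 2

Fix $\nu\in\{0,1\}$ and $\boldsymbol\beta>\mathbf 0$, and let $\mathbf y\ge\mathbf 0$. Write $\mathbf x=(\boldsymbol\beta,\mathbf q)$ and $\mathbf x'=(\mathbf y,\mathbf q')$, where $\mathbf q=\mathbf q(\boldsymbol\beta,\nu)$ and $\mathbf q'=\mathbf q(\mathbf y,\nu)$.

*Arithmetic bound.* Using $\mathbf u_n$ as a trial vector in (4) gives $\phi(\mathbf x',\nu)\le\mathbf T\mathbf x'+\nu\boldsymbol\tau$. The relay rows imply $\mathbf q'\le\mathbf S(\mathbf T_{\rm ru}\mathbf y+\nu\boldsymbol\tau_{\rm r})$. Substituting this into the user rows gives

$$
\Phi(\mathbf y,\nu)\le\mathbf A\mathbf y+\nu\mathbf b,\tag{16}
$$

with equality at $\mathbf y=\boldsymbol\beta$.

*Harmonic bound.* Let $\mathbf y>\mathbf 0$. Then $\mathbf q'$ and $\Phi(\mathbf y,\nu)$ are positive. For $\nu=1$ this was noted after (5). For $\nu=0$ and nonzero channel coefficients, it follows from Lemma 7, whose proof does not use the present lemma.

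Let $\mathbf u_n'$ be a minimizer in (4) at $\mathbf x'$. Both $\mathbf u_n$ and $\mathbf u'_n$ lie in the same affine constraint set. The first-order optimality condition for $\mathbf u_n$ therefore gives

$$
\phi_n(\mathbf x,\nu)=\gamma_n\Big(\nu\,\mathbf u_n^\dagger\mathbf u_n'+\sum_{l\ne n}x_l(\mathbf u_n^\dagger\mathbf h_l)(\mathbf h_l^\dagger\mathbf u_n')\Big).
$$

Write $x_l=(x_l/\sqrt{x_l'})\sqrt{x_l'}$ and apply the Cauchy–Schwarz inequality:

$$
\phi_n(\mathbf x,\nu)^2\le\Big(\nu\tau_n+\sum_lT_{nl}\frac{x_l^2}{x_l'}\Big)\phi_n(\mathbf x',\nu).
$$

The relay rows imply $\mathbf q^2/\mathbf q'\le\mathbf S\big(\mathbf T_{\rm ru}(\boldsymbol\beta^2/\mathbf y)+\nu\boldsymbol\tau_{\rm r}\big)$. The user rows then give

$$
\Phi(\boldsymbol\beta,\nu)^2/\Phi(\mathbf y,\nu)\le\mathbf A(\boldsymbol\beta^2/\mathbf y)+\nu\mathbf b .\tag{17}
$$

Taking $\nu=1$ in (16) and (17) proves the claim for $I$. Taking $\nu=0$ and $\beta_1=y_1=1$ proves it for $G$, which is positive by Lemma 7. $\square$

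## Appendix B: Proof of Theorem 2

### A. Properties of AH Mappings

We begin with a standard comparison principle.

**Lemma 3.** *Let $\mathbf W\ge\mathbf 0$ and $\mathbf c>\mathbf 0$, and suppose that $\mathbf W\mathbf z_0+\mathbf c\le\mathbf z_0$ for some $\mathbf z_0>\mathbf 0$. Then $\mathbf W$ has spectral radius below one, and $\mathbf z=(\mathbf I-\mathbf W)^{-1}\mathbf c$ is positive. If $\mathbf W\mathbf z'+\mathbf c\le\mathbf z'$, then $\mathbf z\le\mathbf z'$. The same implication holds with both inequalities reversed.*

*Proof:* The matrix $\mathbf W$ is a strict contraction in the norm $\max_k|z_k|/z_{0,k}$. Hence $(\mathbf I-\mathbf W)^{-1}=\sum_{j\ge0}\mathbf W^j\ge\mathbf 0$, which gives all the claims. $\square$

In the next three lemmas, $f$ is an AH mapping.

**Lemma 4.** *The vector $f(\mathbf 0)$ is a subsolution, and every subsolution lies below every supersolution. If $\mathbf x$ is a subsolution, then $\mathbf x^+=\mathcal N_f(\mathbf x)$ is well defined and*

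$$
\mathbf x\le f(\mathbf x)\le\mathbf x^+\le f(\mathbf x^+).
$$

*Proof:* The first claim follows from monotonicity. For the second, take $(\mathbf A,\mathbf b)$ at a supersolution $\hat{\mathbf x}$. For any subsolution $\mathbf x$, (9) gives $\mathbf x\le\mathbf A\mathbf x+\mathbf b$ and $\mathbf A\hat{\mathbf x}+\mathbf b\le\hat{\mathbf x}$. Lemma 3 yields $\mathbf x\le(\mathbf I-\mathbf A)^{-1}\mathbf b\le\hat{\mathbf x}$.

Now take $(\mathbf A,\mathbf b)$ at $\mathbf x$. The system (11) is $\mathbf z=\mathbf W\mathbf z+\mathbf c$, where

$$
W_{kj}=A_{kj}x_j^2/f_k(\mathbf x)^2,\qquad\mathbf c=\mathbf b/f(\mathbf x)^2 .
$$

We have $\mathbf W(1/\mathbf x)+\mathbf c=1/f(\mathbf x)\le1/\mathbf x$. By Lemma 3, the solution is unique and satisfies $\mathbf 0<\mathbf z\le1/\mathbf x$. It follows that $\mathbf z=\mathbf W\mathbf z+\mathbf c\le1/f(\mathbf x)$, that is, $\mathbf x^+\ge f(\mathbf x)$.

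Finally, (10) at $\mathbf y=\mathbf x^+$ gives

$$
f(\mathbf x)^2/f(\mathbf x^+)\le\mathbf A(\mathbf x^2\mathbf z)+\mathbf b=f(\mathbf x)^2\mathbf z ,
$$

so $f(\mathbf x^+)\ge\mathbf x^+$. $\square$

The next lemma is the main estimate. Its reference point can be any subsolution, so it also applies when there is no fixed point.

**Lemma 5.** *Let $\mathbf x$ and $\bar{\mathbf x}$ be subsolutions, and let $a,r\in[0,1)$ satisfy $f(\mathbf 0)\ge(1-a)\bar{\mathbf x}$ and $\mathbf x\ge(1-r)\bar{\mathbf x}$. Then*

$$
\mathcal N_f(\mathbf x)\ge(1-ar^2)\bar{\mathbf x}.
$$

*Consequently, the $i$-th iterate of $\mathcal N_f$ started from $f(\mathbf 0)$ is at least $(1-a^{2^{i+1}-1})\bar{\mathbf x}$.*

*Proof:* Conditions (9) and (10) and the step (11) are invariant under positive rescaling of the coordinates. We may therefore assume $\bar{\mathbf x}=\mathbf 1$.

Take $(\mathbf A,\mathbf b)$ at $\mathbf x$ and write $f_k=f_k(\mathbf x)$. Evaluating (9) at $\mathbf x$, $\mathbf 1$, and $\mathbf 0$ gives

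$$
\sum_jA_{kj}x_j=f_k-b_k,\qquad\sum_jA_{kj}\ge1-b_k,\qquad b_k\ge1-a .\tag{18}
$$

Put

$$
c=1-ar,\qquad\Delta=(1-a)r,\qquad\kappa=\frac1{1-ar^2}.
$$

Then $c-\Delta=1-r>0$, so $c^2-\Delta^2>0$. Direct expansion gives

$$
2c-c^2+\Delta^2-1/\kappa=(1-a)r^2 .\tag{19}
$$

Let $\psi(t)=(2ct-c^2)/t^2=1-(1-c/t)^2$. This function is at most one and is decreasing for $t\ge c$. Define the test vector

$$
z_k'=\kappa\min\{1,\ \psi(x_k)+\Delta^2/x_k^2\}.
$$

By definition, $x_j^2z_j'\le\kappa\,[2cx_j-(c^2-\Delta^2)]$. Using (18) and (19), we obtain

$$
\begin{aligned}
\sum_jA_{kj}x_j^2z_j'+b_k&\le\kappa\big[2c(f_k-b_k)-(c^2-\Delta^2)(1-b_k)\big]+b_k\\
&=\kappa\big[2cf_k-c^2+\Delta^2-b_k(1-a)r^2\big]\\
&\le\kappa\,(2cf_k-c^2)=\kappa f_k^2\,\psi(f_k).
\end{aligned}
$$

We claim that $\kappa\psi(f_k)\le z_k'$. There are two cases.

- If $x_k\le c$, then $|x_k-c|\le\Delta$, because $x_k\ge1-r=c-\Delta$. Hence $\psi(x_k)+\Delta^2/x_k^2\ge1$, and $z_k'=\kappa\ge\kappa\psi(f_k)$.
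- If $x_k>c$, then $f_k\ge x_k$ gives $\psi(f_k)\le\psi(x_k)\le1$, and the claim again follows.

Thus $\mathbf W\mathbf z'+\mathbf c\le\mathbf z'$, in the notation of the proof of Lemma 4. Lemma 3 gives $\mathbf z\le\mathbf z'\le\kappa\mathbf 1$, which is the first assertion. The second follows by induction, starting from $r=a$. $\square$

**Lemma 6.** *Let $\mathbf x^*$ be a fixed point, and let $\mathbf x$ be a subsolution with $\mathbf x\ge(1-r)\mathbf x^*$ and $0\le r<1/2$. Then the matrix $\mathbf A$ at $\mathbf x$ has spectral radius below one, and*

$$
(\mathbf I-\mathbf A)^{-1}\mathbf b\le\frac{(1-r)^2}{1-2r}\,\mathbf x^* .
$$

*Proof:* Rescale so that $\mathbf x^*=\mathbf 1$, and put $\lambda=1-r>1/2$. Lemma 4 gives $\lambda\le x_k\le1$. Hence

$$
\mathbf y=\frac{2\lambda\mathbf x-\mathbf x^2}{2\lambda-1}
$$

is positive and at most $\lambda^2/(2\lambda-1)$ in every coordinate.

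Evaluating (10) at the point $\mathbf 1$ gives $f(\mathbf x)^2\le\mathbf A\mathbf x^2+\mathbf b$. Therefore

$$
\mathbf A\mathbf y+\mathbf b=\frac{2\lambda f(\mathbf x)-(\mathbf A\mathbf x^2+\mathbf b)}{2\lambda-1}\le\frac{2\lambda f(\mathbf x)-f(\mathbf x)^2}{2\lambda-1}\le\mathbf y .
$$

The last step uses $f_k(\mathbf x)\ge x_k\ge\lambda$ and the fact that $2\lambda t-t^2$ decreases for $t\ge\lambda$. Lemma 3 completes the proof. $\square$

### B. Completion of the Proof

By Lemmas 2 and 4, the iterates are subsolutions and satisfy

$$
\boldsymbol\beta^{(i)}\le I(\boldsymbol\beta^{(i)})\le\boldsymbol\beta^{(i+1)}\le I(\boldsymbol\beta^{(i+1)}).
$$

If they are bounded, they converge to a fixed point by continuity. By Lemma 1, they are bounded whenever (P) is feasible.

Conversely, let $\boldsymbol\beta^*$ be a fixed point. At this point $\mathbf A\boldsymbol\beta^*+\mathbf b=\boldsymbol\beta^*$. By Lemma 3 and (14), the design (13) is feasible and has power $\boldsymbol\sigma^{\mathsf T}\boldsymbol\beta^*$. Lemma 1 shows that it is optimal. Lemma 4 shows that $\boldsymbol\beta^*$ is unique and dominates every iterate. The bound $R\le P^*/P_{\min}$ follows from $\sigma_k^2\beta_k^*\le P^*$.

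*Part (i).* Apply Lemma 5 with $\bar{\mathbf x}=\boldsymbol\beta^*$. The equality case is in Section V.

*Part (ii).* The displayed inequalities follow from Lemma 1, Lemma 6, and (14). If $r_i\le\epsilon/3$, they give

$$
\frac{P_i}{D_i}\le1+\frac{r_i}{1-2r_i}\le1+\epsilon ,
$$

so the stopping test succeeds. By (15), $r_i\le a^{2^i}\le\exp(-2^i/R)$. This is at most $\epsilon/3$ as soon as $2^i\ge R\ln(3/\epsilon)$.

*Part (iii).* If (P) is infeasible, the iterates are unbounded, so $D_n\to\infty$. For each $n$, the subsolution $\bar{\mathbf x}=\boldsymbol\beta^{(n)}$ satisfies $I(\mathbf 0)\ge(P_{\min}/D_n)\bar{\mathbf x}$. Lemma 5 gives

$$
D_i\ge D_n\Big[1-(1-P_{\min}/D_n)^{2^{i+1}-1}\Big].
$$

Letting $n\to\infty$ proves the claim. $\square$

## Appendix C: Proof of Theorem 3

Throughout this appendix, all $h_{k,m}\ne0$. Note that $L\ge\omega>M$.

### A. Bounds on the Noiseless Mapping

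**Lemma 7.** *For $\boldsymbol\beta\ge\mathbf 0$ with $s=\sum_k\beta_k>0$, and for all $m\le M$ and $k\le K$,*

$$
q_m(\boldsymbol\beta,0)\ge\frac{g_-s}{\Pi},\qquad\frac{\gamma_ks}{L}\le F_k(\boldsymbol\beta)\le L\gamma_ks,\tag{20}
$$

$$
I(\boldsymbol\beta)\le\Big(1+\frac{L}{g_+s}\Big)F(\boldsymbol\beta),\qquad I_k(\mathbf 0)\ge\frac{\gamma_k}{Lg_+}.\tag{21}
$$

*Proof:* Use (6) with $\nu=0$. The diagonal entries of $\boldsymbol\Gamma_1$ lie in $[g_-s,g_+s]$. Whenever $c_m>0$, we have $\mathbf B_m\succeq\mathbf d_m\mathbf d_m^\dagger/c_m$, and hence $\boldsymbol\Gamma_{m+1}\succeq\mathbf B_m/\eta_m$. By induction, $c_m\ge g_-s/\prod_{j<m}\eta_j>0$. This proves the first bound in (20).

Write $q_m^0=q_m(\boldsymbol\beta,0)$. Keeping only the relay terms in (4) gives

$$
F_k(\boldsymbol\beta)\ge\frac{\gamma_k\min_mq_m^0}{\|\mathbf h_k\|^2}\ge\frac{\gamma_ks}{L}.
$$

Taking $\mathbf u$ proportional to $\mathbf e_1$ gives

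$$
F_k(\boldsymbol\beta)\le\frac{\gamma_k(c_1+q_1^0)}{g_-}\le\frac{\gamma_k\omega g_+s}{g_-}\le L\gamma_ks .
$$

For (21), put $\theta=1/\min_mq_m^0$ and $\theta_m=\theta\sum_{j\le m}\eta_j/(\eta_j-1)$, with $\theta_0=0$. We show by induction that $q_m(\boldsymbol\beta,1)\le(1+\theta_m)q_m^0$.

Let $\mathbf u$ be the noiseless minimizer for stream $K+m$, and use it as a trial vector at $\nu=1$. We have $u_m=1$, and the induction hypothesis gives $1+q_j(\boldsymbol\beta,1)\le(1+\theta+\theta_{m-1})q_j^0$ for $j<m$. Therefore

$$
q_m(\boldsymbol\beta,1)\le\frac1{\eta_m-1}+(1+\theta+\theta_{m-1})q_m^0\le(1+\theta_m)q_m^0 ,
$$

where the last step uses $1\le\theta q_m^0$.

The same substitution for user $k$ gives

$$
I_k(\boldsymbol\beta)\le(1+\theta+\theta_M)F_k(\boldsymbol\beta)=(1+\omega\theta)F_k(\boldsymbol\beta).
$$

By (20), $\omega\theta\le L/(g_+s)$. Finally, $I_k(\mathbf 0)\ge\gamma_k/\|\mathbf h_k\|^2\ge\gamma_k/(Lg_+)$. $\square$

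The pivots in (6) and the entries of $\mathbf q(\boldsymbol\beta,0)$ are positive, so $F$ is continuous on the simplex. Brouwer's theorem, applied to $F/\|F\|_1$, gives $\boldsymbol\zeta>\mathbf 0$ and $\rho>0$ with $F(\boldsymbol\zeta)=\rho\boldsymbol\zeta$. The value $\rho$ is unique. Indeed, scale one positive eigenvector so that it touches another from below, and compare the two using monotonicity.

Normalize $\zeta_1=1$. By (20),

$$
\zeta_k=\frac{F_k(\boldsymbol\zeta)}{F_1(\boldsymbol\zeta)}\le\frac{L^2\gamma_k}{\gamma_1},\qquad F(\mathbf e_1)\ge\frac{\boldsymbol\zeta}{\chi}.\tag{22}
$$

If $\rho\ge1$, every positive multiple of $\boldsymbol\zeta$ is a subsolution of $I$, so (P) is infeasible by Lemma 1.

If $\rho<1$, put $t=L/(g_+\delta)$. Then (21) gives $I(t\boldsymbol\zeta)\le(1+\delta)(1-\delta)t\boldsymbol\zeta\le t\boldsymbol\zeta$. This supersolution bounds the iterates of Algorithm 1, so (P) is feasible. Lemma 4, (21), and (22) give

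$$
\boldsymbol\beta^*\le\frac{L}{g_+\delta}\,\boldsymbol\zeta,\qquad R\le\frac{L^4}{\gamma_1\delta}\le\frac\chi\delta .\tag{23}
$$

### B. Validity of the Additional Steps

By Lemmas 2 and 4, $F_k(\boldsymbol\xi^{(i)})\ge\xi_k^{(i)}$ for all $k\ge2$. If also $F_1(\boldsymbol\xi^{(i)})\ge1$, then every positive multiple of $\boldsymbol\xi^{(i)}$ is a subsolution of $I$. Thus $\boldsymbol\xi^{(i)}$ certifies infeasibility by Lemma 1.

Otherwise, superadditivity and the definition of $t_i$ give

$$
I(t_i\boldsymbol\xi^{(i)})\ge t_iF(\boldsymbol\xi^{(i)})+I(\mathbf 0)\ge t_i\boldsymbol\xi^{(i)} .
$$

The maximum of two subsolutions is a subsolution, by monotonicity. The additional steps therefore only raise $\boldsymbol\beta^{(i)}$ to another subsolution, and all the inequalities of Theorem 2 remain valid.

### C. Iteration Counts

Assume $\rho\ne1$ and that the algorithm has not stopped before iteration

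$$
i_0=\lceil\log_2(\chi\ln(3/\delta))\rceil .
$$

Suppose that a vector $\bar{\boldsymbol\xi}$ satisfies

$$
\mathbf 0<\bar{\boldsymbol\xi}\le\boldsymbol\zeta,\qquad\bar\xi_1=1,\qquad F_k(\bar{\boldsymbol\xi})\ge\bar\xi_k\quad(k\ge2).\tag{24}
$$

Then $\bar{\boldsymbol\xi}_{2:K}$ is a subsolution of $G$, and (22) gives $G(\mathbf 0)\ge\bar{\boldsymbol\xi}_{2:K}/\chi$. Lemma 5 with $a=1-1/\chi$ yields

$$
\boldsymbol\xi^{(i_0)}\ge\big(1-\exp(-2^{i_0}/\chi)\big)\bar{\boldsymbol\xi}\ge(1-\delta)\bar{\boldsymbol\xi}.\tag{25}
$$

*Case $\rho>1$.* The vector $\bar{\boldsymbol\xi}=\boldsymbol\zeta$ satisfies (24). Hence $F_1(\boldsymbol\xi^{(i_0)})\ge(1-\delta)\rho=1$, which proves part (ii).

*Case $\rho<1$.* We claim that, after the additional steps of iteration $i_0$,

$$
\boldsymbol\beta^{(i_0)}\ge\frac{\boldsymbol\beta^*}{4\chi^2}.\tag{26}
$$

Put $\alpha=\delta\chi$. If $\alpha>1/4$, then (23) gives $R\le4\chi^2$, and the claim follows from $\boldsymbol\beta^{(i_0)}\ge I(\mathbf 0)$.

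If $\alpha\le1/4$, take $\bar{\boldsymbol\xi}=(1-\alpha)\boldsymbol\zeta+\alpha\mathbf e_1$. Superadditivity and (22) give

$$
F(\bar{\boldsymbol\xi})\ge(1-\alpha)(1-\delta)\boldsymbol\zeta+\delta\boldsymbol\zeta\ge(1-\alpha)\boldsymbol\zeta .
$$

Thus (24) holds, and $F_1(\bar{\boldsymbol\xi})\ge1-\alpha$. Using (25) and $\delta\le\alpha$, we obtain

$$
F_1(\boldsymbol\xi^{(i_0)})\ge1-2\alpha,\qquad\boldsymbol\xi^{(i_0)}\ge\boldsymbol\zeta/2 .
$$

Also $F_1(\boldsymbol\xi^{(i_0)})<1$, because (P) is feasible. By (21) and (23),

$$
t_{i_0}\boldsymbol\xi^{(i_0)}\ge\frac{I_1(\mathbf 0)}{4\alpha}\,\boldsymbol\zeta\ge\frac{\gamma_1}{4Lg_+\delta\chi}\,\boldsymbol\zeta\ge\frac{\gamma_1}{4L^2\chi}\,\boldsymbol\beta^*\ge\frac{\boldsymbol\beta^*}{4\chi^2}.
$$

This proves (26).

From iteration $i_0$ on, (15) gives $r_{i_0+j}\le\exp(-2^j/(4\chi^2))$. This is at most $\epsilon/3$ for $j=\lceil\log_2(4\chi^2\ln(3/\epsilon))\rceil$, and the stopping test then succeeds. Adding $i_0$ and $j$ proves part (i). $\square$
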